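\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\sB{{\mathscr B}}
\def\sC{{\mathscr C}}
\def\sG{{\mathscr G}}
\def\sH{{\mathscr H}}
\def\sK{{\mathscr K}}
\def\CP{\mathrm{CP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reflection positivity without Markov extension]{Reflection positive processes and fields without Markov extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

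\begin{abstract}
A function of a stationary symmetric Markov process is reflection positive, and Klein proved in 1977 that every Gaussian reflection positive process arises in this way. We show that this converse fails in general, and we determine where it first fails. A reflection positive process whose physical Hilbert space has dimension at most four is a function of a reversible Markov chain. In dimension five there is an explicit two-valued process which is not a function of a symmetric Markov process on any state space, nor a limit of such functions. Counterexamples with continuous paths and periodic counterexamples follow. We then construct, on every $\bR^d$, a Euclidean invariant, reflection positive and exponentially mixing random distribution which is neither a local function of a Markov field in Nelson's sense nor a limit of lattice models satisfying the Fr\"ohlich--Israel--Lieb--Simon criterion. In all cases the obstruction is that Markovian reflections are completely positive in the sense of matrix theory.
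\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Markov extensions in the title are required to be symmetric. Without this requirement there would be nothing to discuss, since every stationary process is a function of its own past, and the past is a Markov process. With it, one has a necessary condition. If $X_t=\pi(Z_t)$ for a stationary symmetric Markov process $Z$, then
\begin{equation}\label{eq:OS}
	\bE\big[F\big((X_{-t})_{t\geq 0}\big)\,F\big((X_t)_{t\geq 0}\big)\big]\geq 0
\end{equation}
for every bounded real functional $F$. This is the \emph{reflection positivity}, or \emph{OS-positivity}, of Osterwalder and Schrader \cite{OS73}. The \emph{Markov extension problem} asks whether \eqref{eq:OS} is also sufficient. We answer it in the negative, for processes and for Euclidean invariant random fields.

Why might one expect the opposite answer? Nelson \cite{N73} reconstructed quantum fields from Euclidean fields with a Markov property, and \eqref{eq:OS} is the part of that property which the reconstruction uses. Unlike the Markov property, it survives when some of the variables are discarded. So it is natural to suspect that a reflection positive process fails to be Markov only because some variables are hidden.

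Klein developed the general theory of OS-positive processes in \cite{K78a,K78b}. He proved in \cite{K77} that the suspicion is correct in the Gaussian case: every Gaussian OS-positive process has a canonical Gaussian Markov extension. His theorem covers generalized free Euclidean fields. Klein and Landau \cite{KL81} obtained the analogous theorem for periodic Gaussian processes. The operator-theoretic relation between the two properties was studied further in \cite{A86,JT17,NO18}. OS-positive processes that are not themselves Markov are well known, but we know of no earlier proof that a Markov extension can fail to exist. (We have not been able to consult the full text of \cite{A86}.) A related literature constructs processes that have a finite-dimensional linear description but no hidden Markov model with finitely many states; see \cite{MW16,P26} and the references there. In our problem the hidden state space is arbitrary, so those obstructions do not apply.

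Our starting point is that the past and the future of $\pi(Z)$ are conditionally independent and identically distributed. On nonnegative functionals, the form in \eqref{eq:OS} therefore produces \emph{completely positive} matrices, that is, Gram matrices of vectors with nonnegative coordinates. OS-positivity only gives positive semidefinite matrices with nonnegative entries. The difference between these two classes is classical \cite{HN63,BS03}. The task is to realize it inside a probability law with the required invariance.

For processes the result is sharp in terms of the \emph{physical Hilbert space} defined by \eqref{eq:OS}. Theorem~\ref{THM31} gives a Markov extension whenever this space has dimension at most four. Theorem~\ref{THM42} gives an exponentially mixing process with values in $\{0,1\}$ whose physical space has dimension five and which is not even a limit of processes with a Markov extension. The construction uses the cone of positive semidefinite matrices as a hidden state space, as in \cite{MW16}, and the known fact that this cone does not embed isometrically in an orthant \cite{FW14,FGPRT15}.

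For fields we use the Gauss--Poisson point processes of Newman \cite{Ne70}, with several colours. Corollary~\ref{COR55} gives, in every dimension, a Euclidean invariant reflection positive random distribution without Markov extension. This field is also not a limit of models that are reflection positive by the standard criterion of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS78}, whatever spin spaces and observables are used. The statement concerns the Euclidean measure and not the associated Wightman theory; see Remark~\ref{RM56}.

Here is the plan. The necessary condition is established in \S\ref{SEC2}. The positive result occupies \S\ref{SEC3}, the two-valued counterexample \S\ref{SEC4}, and the Euclidean fields \S\ref{SEC5}. In \S\ref{SEC6} we give counterexamples with continuous paths, on the circle, and among functions of finite Markov chains. Two appendices contain a routine proof and the facts about matrices that we need.

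\subsection*{Notations}
Hilbert spaces are real, cones are convex, and a product $\bR^I$ carries the product $\sigma$-algebra. A set of vectors is \emph{acute} if any two of its elements have nonnegative inner product. A \emph{quadrant} is the cone generated by an orthonormal basis of a Euclidean plane.

A symmetric matrix is \emph{doubly nonnegative} if it is positive semidefinite and has nonnegative entries. We write $\CP_n$ for the set of finite sums of matrices $bb^{\top}$ with $b\in[0,\infty)^n$. It is a closed cone, and its elements are called \emph{completely positive}. The space of real symmetric $2\times2$ matrices, with inner product $\tr(\rho\rho')$, is denoted by $\bS$, and its cone of positive semidefinite elements by $\bS_+$.

\section{Markov extensions and completely positive reflections}\label{SEC2}

\subsection{OS-positive processes}

For a real-valued process $X=(X_t)_{t\in\bR}$ put $X^\pm:=(X_{\pm t})_{t\geq0}$. A process is \emph{symmetric} if its law is invariant under $t\mapsto-t$. Let $\sB$ be the space of bounded measurable real functions on $\bR^{[0,\infty)}$, and set
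\[
	\langle F,G\rangle:=\bE\big[F(X^-)G(X^+)\big],\quad F,G\in\sB.
\]

\begin{definition}
\begin{itemize}
\item[(1)] $X$ is \emph{OS-positive} if it is stationary, symmetric and continuous in probability, and $\langle F,F\rangle\geq0$ for all $F\in\sB$.
\item[(2)] A \emph{Markov extension} of $X$ consists of a stationary symmetric Markov process $Z$ on a measurable space $E$ and a measurable map $\pi:E\to\bR$ such that $(\pi(Z_t))_{t\in\bR}$ has the law of $X$.
\end{itemize}
\end{definition}

In (2) we ask only for the simple Markov property, namely that past and future are conditionally independent given $Z_0$. No topology on $E$ and no regularity of paths is assumed.

We recall the reconstruction theorem from \cite{K78a,K78b}. Let $X$ be OS-positive. Its \emph{physical Hilbert space} $\sH$ is the completion of $\sB$ modulo the null vectors of $\langle\cdot,\cdot\rangle$. Write $[F]$ for the class of $F$ and $\Omega:=[1]$. The formulas
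\[
	T_t[F]:=\big[w\mapsto F(w(t+\cdot))\big],\quad P_a[F]:=\big[w\mapsto 1_{\{w(0)=a\}}F(w)\big]
\]
define a strongly continuous semigroup $(T_t)_{t\geq0}$ of self-adjoint contractions fixing $\Omega$, and mutually orthogonal projections $P_a$. We will work with the cone
\[
	\sC:=\text{the closure in $\sH$ of }\{[F]:F\in\sB,\ F\geq0\}.
\]
By its definition, $\sC$ is acute, contains $\Omega$, spans a dense subspace, and is invariant under all $T_t$ and $P_a$.

\subsection{Finite structures}

\begin{definition}
A \emph{finite structure} consists of a finite-dimensional Hilbert space $H$, orthogonal projections $(P_a)_{a\in S}$ with sum $1$ indexed by a finite set $S\subset\bR$, a symmetric operator $L$, and a unit vector $\Omega$ with $L\Omega=0$. It \emph{represents} $X$ if for all $t_1<\dots<t_n$ and $a_1,\dots,a_n\in S$,
\begin{equation}\label{eq:fdd}
	\bP(X_{t_1}=a_1,\dots,X_{t_n}=a_n)=\big\langle\Omega,P_{a_1}e^{(t_2-t_1)L}P_{a_2}\cdots e^{(t_n-t_{n-1})L}P_{a_n}\Omega\big\rangle.
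\end{equation}
\end{definition}

The first part of the next lemma is a finite-dimensional case of Klein's construction \cite{K78a}, and the second is the usual ground state transform. Both are proved in Appendix~\ref{APPA}.

\begin{lemma}\label{LM23}
Let a finite structure be given.
\begin{itemize}
\item[\rm(1)] Suppose that $L=L_0+L_1$ and that some closed acute cone $\sK\ni\Omega$ is invariant under all $P_a$, under $L_1$, and under $e^{tL_0}$ for $t\geq0$. Then the structure represents an OS-positive process. Its physical space is identified with the smallest subspace of $H$ that contains $\Omega$ and is invariant under $L$ and all $P_a$. This identification respects $\Omega$ and $P_a$, and $T_t=e^{tL}$.
\item[\rm(2)] Suppose that the structure represents $X$ and that $H$ has an orthonormal basis $(e_i)$, each vector of which lies in the range of some $P_a$, with
\begin{equation}\label{eq:basis}
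	\langle e_i,\Omega\rangle\geq0\ \text{ for all }i,\qquad \langle e_i,Le_j\rangle\geq0\ \text{ for all }i\neq j.
\end{equation}
Then $X$ has a Markov extension with at most $\dim H$ states.
\end{itemize}
\end{lemma}

Conversely, let $X$ be OS-positive with $\dim\sH<\infty$. For bounded Borel $g$, the class of $w\mapsto g(w(0))$ has squared norm $\bE g(X_0)^2$. So the law of $X_0$ is carried by a finite set $S$ of atoms. Writing $T_t=e^{tL}$, we obtain a finite structure on $\sH$ which represents $X$ and satisfies $L\leq0$. Put $L_{ba}:=P_bLP_a$. Since
\[
	L_{ba}=\lim_{t\downarrow0}t^{-1}P_bT_tP_a\quad(b\neq a),\qquad e^{tL_{aa}}P_a=\lim_{n\to\infty}(P_aT_{t/n}P_a)^n,
\]
and $\sC$ is closed, we have
\begin{equation}\label{eq:inv}
	L_{ba}\sC\subset\sC\quad(b\neq a),\qquad e^{tL_{aa}}P_a\sC\subset\sC\quad(t\geq0).
\end{equation}

\subsection{Completely positive reflections}

To treat processes and fields together, we consider pairs $(U,U')$ of random elements of some $\bR^I$ such that $(U',U)$ has the same law as $(U,U')$.

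\begin{definition}
The pair $(U,U')$ is \emph{completely positive} if
\[
	\big(\bE[F_i(U)F_j(U')]\big)_{1\leq i,j\leq n}\in\CP_n
\]
for all $n$ and all bounded measurable $F_1,\dots,F_n\geq0$.
\end{definition}

\begin{lemma}\label{LM25}
\begin{itemize}
\item[\rm(1)] If $U$ and $U'$ are conditionally independent and identically distributed given a $\sigma$-algebra $\sG$, then $(U,U')$ is completely positive.
\item[\rm(2)] A limit of completely positive pairs, in the sense of finite-dimensional distributions, is completely positive.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $b_i:=\bE[F_i(U)\mid\sG]\geq0$. The matrix in question is $\bE[bb^\top]$, the mean of a bounded random element of the closed cone $\CP_n$.

(2) Since $\CP_n$ is closed, the condition passes to the limit when the $F_i$ are bounded nonnegative continuous functions of finitely many coordinates. Such functions approximate any bounded measurable $F\geq0$ in $L^2$ of the common law of $U$ and $U'$. By the Cauchy--Schwarz inequality the corresponding matrices converge, and we use closedness again.
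\end{proof}

\begin{corollary}\label{COR26}
Let $X$ be OS-positive. Suppose that $X$ has a Markov extension, or is a limit in finite-dimensional distributions of processes that have one. Then $(X^+,X^-)$ is completely positive. Complete positivity of this pair implies in turn that every finite family in $\sC$ has a completely positive Gram matrix.
\end{corollary}
\begin{proof}
If $X=\pi(Z)$, then $X^+$ and $X^-$ are conditionally independent given $Z_0$. They have the same conditional law, because time reversal preserves the law of $Z$ and fixes $Z_0$. Lemma~\ref{LM25} gives the first assertion. The second follows from the definition of $\sC$ and the closedness of $\CP_n$.
\end{proof}

\section{Markov extensions in dimension at most four}\label{SEC3}

We first show that no counterexample has a small physical space.

\begin{theorem}\label{THM31}
An OS-positive process with $\dim\sH\leq4$ has a Markov extension with at most $\dim\sH$ states.
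\end{theorem}

The proof enlarges $\sC$ to an orthant, using two facts of plane geometry.

\begin{lemma}\label{LM32}
In a Euclidean plane the following hold.
\begin{itemize}
\item[\rm(1)] Every acute set is contained in a quadrant.
\item[\rm(2)] Let $D$ be a closed cone that spans the plane and is contained in a quadrant $O$. If $R$ is symmetric and positive semidefinite with $RD\subset D$, then $\langle Rx,y\rangle\geq0$ for all $x,y\in O$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We may assume that the set has a nonzero element, and measure angles from it. The angles of all nonzero elements lie in $[-\pi/2,\pi/2]$, and any two differ by at most $\pi/2$. Hence they lie in a closed interval of length $\pi/2$.

(2) This is clear if $R$ is scalar. Otherwise let $\lambda>\mu\geq0$ be its eigenvalues, and take $z\in D$ not orthogonal to the $\lambda$-eigenspace. Then $\lambda^{-n}R^nz$ converges to a nonzero $\lambda$-eigenvector in $D$. Let $e\in D\subset O$ be its normalization. For $x,y\in O$,
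\[
	\langle Rx,y\rangle=\mu\langle x,y\rangle+(\lambda-\mu)\langle x,e\rangle\langle e,y\rangle\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM31}]
By Lemma~\ref{LM23}~(2) it suffices to find a basis satisfying \eqref{eq:basis}. If $X$ is constant there is nothing to prove, so let $S$ have at least two points. Put $\sH_a:=P_a\sH$ and $\sC_a:=P_a\sC=\sC\cap\sH_a$. Each $\sC_a$ is a closed acute cone spanning $\sH_a\neq\{0\}$, and $L_{ba}\sC_a\subset\sC_b$ for $b\neq a$ by \eqref{eq:inv}. There are two cases.

\emph{Every $\sH_a$ has dimension at most two.} We choose cones $O_a\supset\sC_a$, each generated by an orthonormal basis of $\sH_a$, such that
\begin{equation}\label{eq:OO}
	\langle L_{ba}x,y\rangle\geq0,\quad x\in O_a,\ y\in O_b,\ a\neq b.
\end{equation}
When $\dim\sH_a=1$, the cone $\sC_a$ is a half-line and we take $O_a:=\sC_a$. Then $L_{ba}O_a\subset\sC_b$. So \eqref{eq:OO} holds for every pair of indices that includes a one-dimensional block, however the other cone is chosen. If there is exactly one two-dimensional block, any quadrant given by Lemma~\ref{LM32}~(1) will therefore do.

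It remains to choose the cones when $S=\{a,b\}$ and both blocks are planes. Let $O_a$ be any quadrant containing $\sC_a$, and put $V:=L_{ba}$, so that $V^*=L_{ab}$. We claim that $\sC_b\cup VO_a$ is acute. If $x\in O_a$ and $y\in\sC_b$, then $V^*y\in\sC_a\subset O_a$, and so $\langle Vx,y\rangle\geq0$. If $x,x'\in O_a$, then $\langle Vx,Vx'\rangle\geq0$ by Lemma~\ref{LM32}~(2) with $R=V^*V$ and $D=\sC_a$. This proves the claim. Any quadrant $O_b\supset\sC_b\cup VO_a$ now satisfies \eqref{eq:OO}.

Take the union of the bases generating the cones $O_a$. The coordinates of $\Omega$ are nonnegative because $P_a\Omega\in O_a$. The entries of $L$ between different blocks are nonnegative by \eqref{eq:OO}. Finally let $e,e'$ be the basis of a two-dimensional block $\sH_a$. Lemma~\ref{LM32}~(2) with $R=P_aT_tP_a$ gives $\langle T_te,e'\rangle\geq0$. Dividing by $t$ and letting $t\downarrow0$, we get $\langle Le,e'\rangle\geq0$.

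\emph{$S=\{a,b\}$ with $\dim\sH_a=3$ and $\dim\sH_b=1$.} Write $P_b\Omega=\omega_0e_0$ with $\|e_0\|=1$ and $\omega_0>0$. Let $e_1,e_2,e_3$ be an orthonormal basis of $\sH_a$ with $L_{aa}e_i=-\lambda_ie_i$. Here $\lambda_i\geq0$ since $L\leq0$. Choose the signs of these vectors so that $\omega_i:=\langle e_i,\Omega\rangle\geq0$. Then
\[
	0=\langle e_i,L\Omega\rangle=-\lambda_i\omega_i+\omega_0\langle e_i,Le_0\rangle,\quad i=1,2,3,
\]
so $\langle e_i,Le_0\rangle\geq0$. The other off-diagonal entries vanish, and \eqref{eq:basis} holds.
\end{proof}

\section{A two-valued process without Markov extension}\label{SEC4}

\subsection{Construction}

Let $H:=\bS\oplus\bR^2$, and let $P_0$ and $P_1$ be the projections onto the first and the second summand. Denote the standard basis of $\bR^2$ by $e_+,e_-$. The letters $\sigma,\tau$ stand for signs. Define a symmetric operator $A$ on $\bS$ by
\[
	A\begin{pmatrix}x&y\\y&z\end{pmatrix}:=-\begin{pmatrix}x&2y\\2y&3z\end{pmatrix}.
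\]
With $D_t:=\diag(1,e^{-t})$ we have $e^{tA}\rho=e^{-t}D_t\rho D_t$, so $e^{tA}$ preserves $\bS_+$. Put $\xi_\pm:=(1,\pm2)^\top$ and $\rho_\pm:=\xi_\pm\xi_\pm^\top$. Then
\begin{equation}\label{eq:u}
	u_{\sigma\tau}(t):=\langle\rho_\sigma,e^{tA}\rho_\tau\rangle=e^{-t}\big(1+4\sigma\tau e^{-t}\big)^2.
\end{equation}
Set $c_+:=2$, $c_-:=1$ and $q_\sigma:=\frac{38}{3}c_\sigma^2$. Define $V:\bR^2\to\bS$ and $B:\bR^2\to\bR^2$ by $Ve_\sigma:=c_\sigma\rho_\sigma$ and $Be_\sigma:=-q_\sigma e_\sigma$, and let
\[
	L:=\begin{pmatrix}A&V\\V^*&B\end{pmatrix}.
\]
Let $\Omega$ be the normalization of $(\rho_0,z_0)$, where $\rho_0:=\diag(2,8/3)$ and $z_0:=\sum_\sigma c_\sigma^{-1}e_\sigma$. We have $A\rho_0=-\diag(2,8)=-Vz_0$. Since $\langle\rho_\sigma,\rho_0\rangle=38/3$, we also have $V^*\rho_0=-Bz_0$. Thus $L\Omega=0$.

The closed acute cone $\sK:=\bS_+\oplus[0,\infty)^2$ contains $\Omega$. It is invariant under $P_0$ and $P_1$, under $e^{tA}\oplus e^{tB}$, and under the off-diagonal part of $L$. By Lemma~\ref{LM23}~(1) this structure represents an OS-positive process $X$ with values in $\{0,1\}$.

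\begin{remark}
The following description of $X$ may be helpful, although we will not use it. Each stay at $1$ carries an unobserved sign $\sigma$ and lasts an exponential time of rate $q_\sigma$. The length $t$ of the following stay at $0$ and the next sign $\tau$ have joint density $\frac{3}{38}u_{\sigma\tau}(t)$. The density of a change of sign vanishes at $t=\log4$, and this zero is the source of the obstruction.
\end{remark}

\subsection{Failure of complete positivity}

\begin{theorem}\label{THM42}
The OS-positive process $X$ has the following properties.
\begin{itemize}
\item[\rm(1)] Its physical Hilbert space has dimension five.
\item[\rm(2)] The pair $(X^+,X^-)$ is not completely positive. Hence $X$ has no Markov extension, and it is not a limit in finite-dimensional distributions of processes that have one.
\item[\rm(3)] There is $\gamma>0$ such that for all $F,G\in\sB$ and $t\geq0$,
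\[
	\big|\operatorname{Cov}\big(F(X^-),G((X_{t+s})_{s\geq0})\big)\big|\leq e^{-\gamma t}\,\|F(X^+)\|_{L^2}\|G(X^+)\|_{L^2}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
We regard $\sH$ and $\sC$ as subsets of $H$. By \eqref{eq:inv}, the cone $\sC$ is invariant under $VP_1$, $V^*P_0$, $e^{tA}P_0$ and $e^{tB}P_1$. It contains $z_0$, which is a positive multiple of $P_1\Omega$.

We first show that $e_\pm\in\sC$. Since $q_+>q_-$,
\[
	e_-=\lim_{t\to\infty}e^{q_-t}e^{tB}z_0\in\sC.
\]
Next take $t_0:=\log4$. By \eqref{eq:u}, $u_{\sigma\sigma}(t_0)=1$ and $u_{+-}(t_0)=0$. So the operator $R:=V^*e^{t_0A}V$, whose entries are $c_\sigma c_\tau u_{\sigma\tau}(t_0)$, satisfies $Re_+=4e_+$ and $Re_-=e_-$. Consequently
\[
	e_+=2\lim_{n\to\infty}4^{-n}R^nz_0\in\sC.
\]

It follows that $e^{tA}Ve_\pm\in\sC$ for all $t\geq0$. This matrix is a positive multiple of the orthogonal projection onto the line through $(1,\pm2e^{-t})^\top$. Hence $\sC$ contains the projection onto every line of slope $s$ with $0<|s|\leq2$. In particular it contains the projections onto the three pairs of perpendicular lines with slopes
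\[
	\big(\tfrac12,-2\big),\quad(1,-1),\quad\big(2,-\tfrac12\big).
\]
By Lemma~\ref{LMB1}, these six projections span $\bS$ and their Gram matrix is not completely positive. The first fact, together with $e_\pm\in\sC$, shows that $\sH=H$ and proves (1). The second proves (2) by Corollary~\ref{COR26}.

For (3), suppose that $L(\rho,z)=0$. Then $\rho=-A^{-1}Vz$ and $(B-V^*A^{-1}V)z=0$. The last $2\times2$ matrix is nonzero, since its off-diagonal entry is $c_+c_-\int_0^\infty u_{+-}(t)\,dt>0$. So $\ker L=\bR\Omega$. As $\sH=H$, we also have $L\leq0$, and thus $L\leq-\gamma$ on $\Omega^\perp$ for some $\gamma>0$. The covariance in (3) equals $\langle[F],T_t[G]\rangle-\langle[F],\Omega\rangle\langle\Omega,[G]\rangle$, and $\|[F]\|\leq\|F(X^+)\|_{L^2}$. This gives the estimate.
\end{proof}

By Theorem~\ref{THM31}, five is the least possible dimension of a counterexample.

\section{Euclidean fields without Markov extension}\label{SEC5}

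\subsection{Markov fields and lattice models}

Fix $d\geq1$. Let $\bR^d_+:=\{x:x_1>0\}$, and let $\theta$ be the reflection in the hyperplane $\{x_1=0\}$. A \emph{Euclidean field} is a random tempered distribution $\varphi$ whose law is invariant under all isometries of $\bR^d$. With $f$ ranging over $C_c^\infty(\bR^d_+)$, put
\[
	U:=(\varphi(f))_f,\quad U':=(\varphi(f\circ\theta))_f.
\]
The field is \emph{reflection positive} if $\bE[F(U)F(U')]\geq0$ for all bounded measurable real $F$.

\begin{definition}\label{DEF51}
\begin{itemize}
\item[(1)] $\varphi$ has a \emph{Markov extension} if it can be realized on a probability space with a measure preserving involution $\Theta$ and $\sigma$-algebras $\Sigma_+,\Sigma_0$ such that: $U$ is $\Sigma_+$-measurable; $U'=U\circ\Theta$; $\Theta$ fixes each event of $\Sigma_0$ up to a null set; and $\Sigma_+$ and $\Theta^{-1}\Sigma_+$ are conditionally independent given $\Sigma_0$.
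\item[(2)] A \emph{standard model} is a probability measure on a product $E_0\times E\times E$ that has a density of the form
\begin{equation}\label{eq:FILS}
	w(s_0,s)\,w(s_0,s')\exp\big(c(s_0,s)\cdot c(s_0,s')\big)
\end{equation}
with respect to a product $\nu_0\otimes\nu\otimes\nu$ of $\sigma$-finite measures. Here $w\geq0$, and $c$ takes values in some $\bR^m$. We call $\varphi$ a \emph{limit of standard models} if $(U,U')$ is a limit in finite-dimensional distributions of pairs $(\Psi_k(s_0,s),\Psi_k(s_0,s'))$, where each $\Psi_k$ is measurable and the model may depend on $k$.
\end{itemize}
\end{definition}

Condition (1) holds if $\varphi$ is a local, reflection covariant function of a field with any number of components that has Nelson's Markov and reflection properties \cite{N73} at the hyperplane $\{x_1=0\}$. Formula \eqref{eq:FILS} is the criterion of \cite{FILS78} for classical systems in a finite volume: $s_0$ is the configuration on the mirror, and $s,s'$ are the configurations on its two sides. It includes all reflection invariant nearest-neighbour models with the mirror through sites. Scaling limits and infinite volume limits of reflection covariant local observables in such models are covered by (2).

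\begin{lemma}\label{LM52}
If $\varphi$ has a Markov extension or is a limit of standard models, then $(U,U')$ is completely positive.
\end{lemma}
\begin{proof}
In the first case $U$ and $U'$ are conditionally independent and identically distributed given $\Sigma_0$. For the second, let $\nu_G$ be the standard Gaussian measure on $\bR^m$. Then
\[
	e^{c\cdot c'}=\int e^{g\cdot c-|c|^2/2}\,e^{g\cdot c'-|c'|^2/2}\,\nu_G(dg).
\]
So a standard model is a marginal of a law for $(s_0,g,s,s')$ with a density of the form $W(s_0,g,s)W(s_0,g,s')$. Given $(s_0,g)$, the variables $s$ and $s'$ are independent and identically distributed. In both cases Lemma~\ref{LM25} applies.
\end{proof}

\subsection{Coloured Poisson pairs}

Let $p^{(k)}_t(x):=(4\pi t)^{-k/2}e^{-|x|^2/4t}$ on $\bR^k$, and let $G:=\int_0^\infty e^{-t}p_t^{(d)}\,dt$ be the Green function of $1-\Delta$. It is positive, has integral $1$, and is $O(e^{-|x|})$ at infinity. When $d=1$, the space $\bR^{d-1}$ below is a point of unit mass.

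\begin{lemma}\label{LM53}
There is a function $h\geq0$ on $\bR^d_+\times\bR^{d-1}$ with $\int_{\bR^d_+}h(x,w)\,dx=2^{-1/2}$ for all $w$, such that
\[
	G(x-\theta y)=\int_{\bR^{d-1}}h(x,w)h(y,w)\,dw,\quad x,y\in\bR^d_+.
\]
\end{lemma}
\begin{proof}
For $r>0$ the function $\lambda\mapsto2^{-1/2}\lambda^{-1/4}e^{-r\sqrt\lambda}$ is completely monotone and vanishes at infinity. It is therefore the Laplace transform of a positive measure $\mu_r$ on $(0,\infty)$. The Laplace transform of $t\mapsto p^{(1)}_t(r)$ is $e^{-r\sqrt\lambda}/(2\sqrt\lambda)$, so $\mu_{x_1}*\mu_{y_1}=p_t^{(1)}(x_1+y_1)\,dt$. Write $x=(x_1,x')$ and put
\[
	h(x,w):=\int_0^\infty e^{-t}p_t^{(d-1)}(x'-w)\,\mu_{x_1}(dt).
\]
The identity follows from the semigroup property of $p^{(d-1)}$. Finally $\int h(x,w)\,dx=\int_0^\infty2^{-1/2}e^{-r}\,dr$.
\end{proof}

Let $K$ be a doubly nonnegative $n\times n$ matrix, and put $\kappa_a:=\sum_bK_{ab}$. Give $M:=\bR^d\times\{1,\dots,n\}$ the product of Lebesgue and counting measure, and call the second coordinate the \emph{colour}. For $p=(x,a)$ and $q=(y,b)$ set
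\[
	k(p,q):=K_{ab}G(x-y),\quad\kappa(p):=\kappa_a.
\]
Let $\Pi$ be a Poisson process on $M\times M$ with intensity $\frac12k(p,q)\,dp\,dq$. We call its points \emph{pairs}. Forgetting the pairing gives a point process $N$ with intensity $\kappa$, and from it a scalar field:
\[
	N:=\sum_{(p,q)\in\Pi}(\delta_p+\delta_q),\qquad\varphi_K:=\sum_{(x,a)\in N}a\,\delta_x.
\]

\begin{theorem}\label{THM54}
For every $d\geq1$ and every doubly nonnegative $K$ the following hold.
\begin{itemize}
\item[\rm(1)] $\varphi_K$ is a reflection positive Euclidean field with moments of all orders.
\item[\rm(2)] There is a constant $C$ such that $|\bP(A\cap A')-\bP(A)\bP(A')|\leq C|\Lambda|e^{-r/2}$ whenever the events $A,A'$ are determined by $\varphi_K$ in bounded open sets $\Lambda,\Lambda'$ at distance $r\geq1$.
\item[\rm(3)] The pair $(U,U')$ is completely positive if and only if $K\in\CP_n$.
\end{itemize}
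\end{theorem}
\begin{proof}
(1) The random measure $\varphi_K$ has constant finite intensity, so it is tempered almost surely. Its law is invariant under isometries because $k$ is. For a Schwartz function $f$, the $m$-th cumulant of $\varphi_K(f)$ is
\[
	\frac12\sum_{a,b}K_{ab}\iint G(x-y)\big(af(x)+bf(y)\big)^m\,dx\,dy,
\]
and this integral converges absolutely. So all moments are finite.

Let $M_+:=\bR^d_+\times\{1,\dots,n\}$, and let $N_+$ and $N_-$ be the restrictions of $N$ and $\theta N$ to $M_+$. Almost surely the points of $N$ have distinct positions, so the mass of each atom of $\varphi_K$ is its colour. Thus $U$ and $N_+$ determine each other measurably, and the same maps relate $U'$ and $N_-$. We may work with $(N_+,N_-)$ in place of $(U,U')$.

For measurable $g:M\to[0,1]$ with bounded support, put $e_g(N):=\prod_{p\in N}(1-g(p))$. The exponential formula for $\Pi$ gives
\begin{equation}\label{eq:pgf}
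	\bE\,e_g(N)=\exp\Big(-\int\kappa g+\frac12\iint k(p,q)g(p)g(q)\,dp\,dq\Big).
\end{equation}
If $g$ and $g'$ vanish outside $M_+$, we apply \eqref{eq:pgf} to $g+g'\circ\theta$ and obtain
\[
	\bE\big[e_g(N_+)e_{g'}(N_-)\big]=\bE\,e_g(N)\cdot\bE\,e_{g'}(N)\cdot e^{Q(g,g')},
\]
where $Q(g,g'):=\iint k(p,\theta q)g(p)g'(q)\,dp\,dq$. Put $\widehat g_a(w):=\int h(x,w)g(x,a)\,dx$. By Lemma~\ref{LM53},
\[
	Q(g,g')=\int\sum_{a,b}K_{ab}\,\widehat g_a(w)\,\widehat g\,'_b(w)\,dw.
\]
So $Q$ is a positive semidefinite kernel, and by the Schur product theorem so is $e^Q$. Hence $\bE[F(N_+)F(N_-)]\geq0$ for every linear combination $F$ of the functions $e_g$. These combinations form an algebra of bounded functions that contains the constants and generates the $\sigma$-algebra of $N_+$. They are therefore dense in $L^2$, and reflection positivity follows.

(2) Delete the pairs with one end in $\Lambda$ and the other in $\Lambda'$. The configurations in $\Lambda$ and $\Lambda'$ then depend on disjoint parts of $\Pi$, and so are independent. The probability $\varepsilon$ that any pair was deleted is at most $\sum_{a,b}K_{ab}\,|\Lambda|\int_{|x|\geq r}G$. The quantity to be estimated is at most $3\varepsilon$.

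(3) Suppose first that $(N_+,N_-)$ is completely positive. Fix a ball $D\subset\bR^d_+$ and a bounded Borel set $\Lambda$ with $D\subset\Lambda\subset\bR^d_+$, and put $\widetilde\Lambda:=\Lambda\cup\theta\Lambda$. Let $F_a$ be the indicator that a configuration has exactly one point with position in $\Lambda$, and that this point lies in $D\times\{a\}$.

The pairs with at least one end in $\widetilde\Lambda$ form a Poisson process of finite total intensity $m_\Lambda$. The event $F_a(N_+)F_b(N_-)=1$ occurs in exactly two ways. In the first there is one such pair, and it joins $D\times\{a\}$ to $\theta D\times\{b\}$. In the second there are two such pairs, joining $D\times\{a\}$ and $\theta D\times\{b\}$ respectively to the outside of $\widetilde\Lambda$. Therefore
\[
	e^{m_\Lambda}\,\bE\big[F_a(N_+)F_b(N_-)\big]=\alpha K_{ab}+\delta_\Lambda^2\kappa_a\kappa_b,
\]
where
\[
	\alpha:=\int_D\int_{\theta D}G(x-y)\,dy\,dx>0,\qquad\delta_\Lambda:=\int_D\int_{\bR^d\setminus\widetilde\Lambda}G(x-y)\,dy\,dx.
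\]
The matrix on the left belongs to $\CP_n$, and $\delta_\Lambda\to0$ as $\Lambda\uparrow\bR^d_+$. Since $\CP_n$ is closed, $K\in\CP_n$.

Conversely let $K=\sum_jb_jb_j^\top$ with nonzero vectors $b_j\geq0$. Record each pair that crosses the mirror by its end in $M_+$ and the reflection of its other end. By Lemma~\ref{LM53} these records form a Poisson process on $M_+\times M_+$ with intensity
\[
	k(p,\theta q)=\sum_j\int\psi_{j,w}(p)\psi_{j,w}(q)\,dw,\qquad\psi_{j,w}(x,a):=b_j(a)h(x,w).
\]
The mass $m_j:=\int\psi_{j,w}$ is positive, finite and independent of $w$. So we can generate the records from a Poisson process $\Xi$ of points $(j,w)$ with intensity $m_j^2\,dw$, by giving each point two independent marks with density $\psi_{j,w}/m_j$. The pairs lying wholly on either side form two further independent processes, which have the same law after reflection. Given $\Xi$, the configurations $N_+$ and $N_-$ are thus independent and identically distributed, and Lemma~\ref{LM25}~(1) applies.
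\end{proof}

\begin{corollary}\label{COR55}
Let $K$ be the $5\times5$ matrix \eqref{eq:K}. For every $d\geq1$, $\varphi_K$ is a reflection positive, exponentially mixing Euclidean field which has no Markov extension. It is not a limit in finite-dimensional distributions of fields that have one, and it is not a limit of standard models.
\end{corollary}
\begin{proof}
By Lemma~\ref{LMB2}, $K$ is doubly nonnegative and $K\notin\CP_5$. Combine Theorem~\ref{THM54} with Lemmas~\ref{LM52} and~\ref{LM25}~(2).
\end{proof}

\begin{remark}\label{RM56}
By \eqref{eq:pgf}, the moment functions of $\varphi_K$ at non-coincident points are those of a multiple of the free field shifted by a constant. Corollary~\ref{COR55} therefore does not exhibit a Wightman theory all of whose Euclidean realizations lack a Markov extension. Also, $\varphi_K$ has no sharp-time fields. For $d=1$ the process of \S\ref{SEC4} has sharp-time values, but for $d\geq2$ we do not know whether a counterexample with sharp-time fields exists.
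\end{remark}

\section{Examples}\label{SEC6}

We close with three further classes of processes in which Markov extensions can fail to exist. In the first two, $X$ and its finite structure are those of \S\ref{SEC4}.

\subsection{An Ornstein--Uhlenbeck process with random speed}

By \eqref{eq:fdd}, $\bP(X_t\neq X_0)=O(t)$. So the expected number of changes of $X$ along the dyadic partitions of a bounded interval is bounded, and $X$ has a version with locally finitely many jumps. Let $O$ be an independent continuous centred Gaussian process with covariance $e^{-|t-s|}$. Put
\[
	S_t:=\int_0^t(1+X_s)\,ds,\qquad Y_t:=O_{S_t},\quad t\in\bR.
\]

\begin{proposition}
$Y$ is an OS-positive process with continuous paths and standard normal one-dimensional marginals, and it has no Markov extension.
\end{proposition}
\begin{proof}
Given $X$, the process $Y$ is centred Gaussian with covariance $e^{-|S_t-S_s|}$. This identifies the marginals and shows that $Y$ inherits stationarity and symmetry from $X$.

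Approximating $S$ by Riemann sums, we can write $Y^\pm=\Psi(X^\pm,O^\pm)$ with one measurable map $\Psi$. Given $O_0=y$, the processes $O^+$ and $O^-$ are independent, identically distributed, and independent of $X$. For $F\in\sB$ put $F_y(x):=\bE[F(\Psi(x,O^+))\mid O_0=y]$. Then
\[
	\bE[F(Y^-)F(Y^+)]=\int\bE[F_y(X^-)F_y(X^+)]\,\bP(O_0\in dy)\geq0.
\]

The quadratic variation of $Y^\pm$ on $[0,t]$ is $2\int_0^t(1+X^\pm_s)\,ds$. Since $X$ is continuous in probability, each $X_t^\pm$ is almost surely a measurable function of $Y^\pm$. By symmetry the same function serves for both signs. So complete positivity of $(Y^+,Y^-)$ would imply that of $(X^+,X^-)$, contrary to Theorem~\ref{THM42}. Now apply Corollary~\ref{COR26}.
\end{proof}

\subsection{Periodic processes}

A stationary symmetric process $X^\beta$ on $\bR/\beta\mathbb Z$, continuous in probability, is OS-positive if \eqref{eq:OS} holds for functionals of the times in $[0,\beta/2]$. A Markov extension is now a stationary symmetric process $Z$ on the circle, with $X^\beta=\pi(Z)$ in law, whose two half circles are conditionally independent given $(Z_0,Z_{\beta/2})$. In the Gaussian case one always exists \cite{KL81}.

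\begin{proposition}
For every period there is a two-valued periodic OS-positive process without Markov extension.
\end{proposition}
\begin{proof}
For $t_1<\dots<t_n<t_1+\beta$, prescribe
\[
	\bP(X^\beta_{t_1}=a_1,\dots,X^\beta_{t_n}=a_n):=\frac{\tr\big(P_{a_1}e^{(t_2-t_1)L}\cdots P_{a_n}e^{(\beta-t_n+t_1)L}\big)}{\tr e^{\beta L}}.
\]
These numbers are consistent. To see that they are nonnegative, expand each exponential in the Dyson series around $L_0=A\oplus B$, with perturbation $VP_1+P_1V^*P_0$. Each term is an integral of products of operators that preserve $\sK$. If a product contains a factor $P_1$, then by cyclicity its trace has the form $\sum_\sigma\langle e_\sigma,Je_\sigma\rangle$ with $J\sK\subset\sK$, and is nonnegative. Otherwise its trace is $\tr e^{\beta A}>0$.

So $X^\beta$ exists. It is stationary, symmetric and continuous in probability by the formula. For the indicator $F$ of a cylinder with times $0\leq t_1<\dots<t_n\leq\beta/2$, put $J_F:=e^{t_1L}P_{a_1}\cdots P_{a_n}e^{(\beta/2-t_n)L}$. On such indicators the reflection form is $\tr(J_F^*J_G)/\tr e^{\beta L}$, which is positive semidefinite. By density $X^\beta$ is OS-positive.

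As $\beta\to\infty$, the operator $e^{\beta L}$ converges to the projection onto $\bR\Omega$. Hence $X^\beta\to X$ in finite-dimensional distributions. If $X^\beta$ has a Markov extension, the two paths $(X^\beta_{\pm(t\wedge\beta/2)})_{t\geq0}$ form a completely positive pair by Lemma~\ref{LM25}~(1). By Lemma~\ref{LM25}~(2) and Theorem~\ref{THM42}, this is impossible for all large $\beta$. Rescaling time gives any prescribed period.
\end{proof}

\subsection{Functions of finite Markov chains}

Let $K$ be a doubly nonnegative $n\times n$ matrix with positive row sums $\kappa_a$. Consider the chain on $\{1,\dots,n\}\cup\{1',\dots,n'\}$ that jumps from $a$ to $a'$ at rate $\kappa_a$, and from $a'$ to $b$ at rate $K_{ab}/\kappa_a$. Run it in the stationary law that gives $a$ and $a'$ weights proportional to $1$ and $\kappa_a$. Let $X^K$ be the process obtained by replacing every primed state by $0$.

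\begin{proposition}
$X^K$ is OS-positive. It has a Markov extension if and only if $K\in\CP_n$.
\end{proposition}
\begin{proof}
Choose $v_1,\dots,v_n\in\bR^r$ with Gram matrix $K$. On $H:=\bR^r\oplus\bR^n$ let $P_0$ project onto $\bR^r$, and let $P_a$ project onto the $a$-th coordinate vector $e_a$ of $\bR^n$. Put
\[
	L(x,z):=\Big(-x+\sum_az_av_a,\ \big(\langle v_a,x\rangle-\kappa_az_a\big)_a\Big),
\]
and let $\Omega$ be the normalization of $(\sum_av_a,\sum_ae_a)$. Send $(x,z)$ to the function that takes the value $z_a$ at $a$ and $\langle v_a,x\rangle/\kappa_a$ at $a'$. This map carries $L$ to the generator of the chain, each projection to multiplication by the corresponding indicator, and $\Omega$ to a constant. The stationary mean of the image of $(x,z)$ is proportional to $\langle\Omega,(x,z)\rangle$. Hence the structure represents $X^K$.

Lemma~\ref{LM23}~(1) applies with $L_0$ the block diagonal part of $L$ and $\sK$ the cone generated by all $v_a$ and $e_a$. So $X^K$ is OS-positive. If $K\in\CP_n$, we may take $v_a\in[0,\infty)^r$, and then the standard basis satisfies \eqref{eq:basis}. Conversely, $e_a\in\sC$ because it is a positive multiple of $P_a\Omega$. Thus $v_a=L_{0a}e_a\in\sC$ by \eqref{eq:inv}. If a Markov extension exists, Corollary~\ref{COR26} gives $K\in\CP_n$.
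\end{proof}

With $K$ as in \eqref{eq:K}, we obtain an OS-positive function of a ten-state Markov chain that is not a function of any symmetric Markov process.

\appendix

\section{Proof of Lemma~\ref{LM23}}\label{APPA}

\begin{proof}[Proof of Lemma~\ref{LM23}]
(1) By the Lie product formula, $e^{tL}\sK\subset\sK$ for $t\geq0$. Since $\sK$ is acute, the right side of \eqref{eq:fdd} is nonnegative. These numbers are consistent because $\sum_aP_a=1$ and $e^{tL}\Omega=\Omega$. They define a stationary process $X$ that is continuous in probability, and taking adjoints shows that $X$ is symmetric.

If $F$ is the indicator of $\{w(t_1)=a_1,\dots,w(t_n)=a_n\}$ with $0\leq t_1<\dots<t_n$, put
\[
	v_F:=e^{t_1L}P_{a_1}e^{(t_2-t_1)L}\cdots P_{a_n}\Omega.
\]
For two such indicators, \eqref{eq:fdd} gives $\bE[F(X^-)G(X^+)]=\langle v_F,v_G\rangle$. When both involve time $0$, this uses $P_aP_b=\delta_{ab}P_a$. Linear combinations of these indicators are dense in $L^2$ of the law of $X^+$. So $X$ is OS-positive, and $[F]\mapsto v_F$ extends to an isometry of $\sH$ onto the span of the vectors $v_F$. This span is the subspace in the statement, and the remaining assertions follow from the definition of $v_F$.

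(2) Put $\omega_i:=\langle e_i,\Omega\rangle$, $\ell_{ij}:=\langle e_i,Le_j\rangle$ and $E:=\{i:\omega_i>0\}$. For $i\notin E$, the equation $L\Omega=0$ gives $\sum_{j\in E}\ell_{ij}\omega_j=0$, so $\ell_{ij}=0$ for all $j\in E$. Hence the span of $\{e_i:i\in E\}$ contains $\Omega$ and is invariant under $L$ and all $P_a$.

The matrix $(\ell_{ij}\omega_j/\omega_i)_{i,j\in E}$ has nonnegative off-diagonal entries and zero row sums, and it is reversible for the probability vector $(\omega_i^2)$. The corresponding stationary chain $Z$ is symmetric and satisfies
\[
	\bP(Z_{t_1}=i_1,\dots,Z_{t_n}=i_n)=\omega_{i_1}\omega_{i_n}\prod_{k=1}^{n-1}\big\langle e_{i_k},e^{(t_{k+1}-t_k)L}e_{i_{k+1}}\big\rangle.
\]
Let $\pi(i):=a$ when $P_ae_i=e_i$. Summing over $i_k\in\pi^{-1}(a_k)$ gives \eqref{eq:fdd} for $\pi(Z)$.
\end{proof}

\section{Completely positive matrices}

The cone $\CP_n$ is closed. It coincides with the cone of doubly nonnegative matrices exactly when $n\leq4$; see \cite{BS03}. We need two families of matrices outside it. Both are of known type, and we include the short proofs.

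\subsection{Projections in the plane}

That Gram matrices of positive semidefinite matrices need not be completely positive is shown in \cite{FW14,FGPRT15}. The argument below, with three orthogonal pairs, is close to that of Spekkens \cite{S05}. Let $u(\vartheta)\in\bS$ be the projection onto the line of angle $\vartheta$, and let $v(\vartheta)$ be the projection onto the perpendicular line.

\begin{lemma}\label{LMB1}
For distinct $\vartheta_1,\vartheta_2,\vartheta_3\in[0,\pi/2)$, the six matrices $u(\vartheta_i),v(\vartheta_i)$ span $\bS$, and their Gram matrix is not in $\CP_6$.
\end{lemma}
\begin{proof}
Linear functionals $\ell$ on $\bS$ correspond bijectively to triples $(\alpha,\beta,\gamma)$ through
\[
	\ell(u(\vartheta))=\alpha+\beta\cos2\vartheta+\gamma\sin2\vartheta,\quad\ell(v(\vartheta))=\alpha-\beta\cos2\vartheta-\gamma\sin2\vartheta.
\]
We claim that $\ell=0$ whenever $\ell(u(\vartheta_i))\,\ell(v(\vartheta_i))=0$ for $i=1,2,3$. Indeed,
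\[
	\ell(u(\vartheta))\,\ell(v(\vartheta))=\alpha^2-\frac{\beta^2+\gamma^2}{2}-\frac{\beta^2-\gamma^2}{2}\cos4\vartheta-\beta\gamma\sin4\vartheta.
\]
This affine function of $(\cos4\vartheta,\sin4\vartheta)$ vanishes at three distinct points of a circle, so its coefficients vanish. Then $\beta=\gamma=0$, and hence $\alpha=0$. The claim shows in particular that the six matrices span $\bS$.

If their Gram matrix were completely positive, there would be a linear isometry $J:\bS\to\bR^r$ taking all six into $[0,\infty)^r$. The vectors $Ju(\vartheta_i)$ and $Jv(\vartheta_i)$ are nonnegative and orthogonal, so they have disjoint supports. The claim then applies to every coordinate of $J$ and gives $J=0$, which is impossible.
\end{proof}

\subsection{Horn's inequality}

With indices modulo $5$, define
\begin{equation}\label{eq:K}
	K_{aa}:=5,\quad K_{a,a\pm1}:=3,\quad K_{a,a\pm2}:=0.
\end{equation}

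\begin{lemma}\label{LMB2}
The matrix $K$ is doubly nonnegative and is not in $\CP_5$.
\end{lemma}
\begin{proof}
The eigenvalues of $K$ are $5+6\cos(2\pi j/5)$, and the least of them is $(7-3\sqrt5)/2>0$.

Let $b\in[0,\infty)^5$. After a cyclic shift we may assume that $b_1$ is the least coordinate. Then $b_5b_1\leq b_5b_2$, and so
\[
	\sum_ab_ab_{a+1}\leq(b_1+b_3+b_5)(b_2+b_4)\leq\frac14\Big(\sum_ab_a\Big)^2.
\]
This is Horn's inequality; see \cite{HN63}. It follows that every $\Gamma\in\CP_5$ satisfies $4\sum_a\Gamma_{a,a+1}\leq\sum_{a,b}\Gamma_{ab}$. For $K$ the left side is $60$ and the right side is $55$.
\end{proof}

\end{document}
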